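\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=0.2em}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\CF}{\mathrm{CF}}

\theoremstyle{plain}
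\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the conifold gap for local $\bbP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conifold gap prescribes the whole polar part of the higher genus
Gromov--Witten potentials of a Calabi--Yau threefold at a conifold point.
For the local projective plane it was first proved by Brini. I give a short
proof of his theorem. Keeping the mirror curve fixed, I join the initial data
of its topological recursion by a straight line to Gaussian data with the same
vanishing period. Along this line the derivative of the free energy is an
integral over circles that stay away from the node, so it has no pole at the
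conifold point. This gives the leading Bernoulli coefficient and the vanishing
of the subleading poles in one step.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Brini's theorem \cite{Bri} that local
$\bbP^2$ has the Conifold Gap property in every genus.
Section~\ref{sec:context} recalls where the problem comes from.
Section~\ref{sec:intro-p2} contains the statement, the idea of the proof, and
a comparison with the existing proofs.

\subsection{Context}\label{sec:context}

The holomorphic anomaly equations \cite{BCOV} compute the genus-$g$
Gromov--Witten (GW) potential of a Calabi--Yau threefold from those of lower
genus, up to finitely many unknown coefficients. These have to be fixed by
boundary conditions. One such condition is expected where the mirror acquires
a node: as a function of the vanishing period, the potential should have a
single polar term, with a universal coefficient \cite{GV,HK,HKQ}. This is the
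Conifold Gap.

For $K_{\bbP^2}=\mathrm{Tot}\,\cO_{\bbP^2}(-3)$ the anomaly equations were
proved in \cite{LP,CI}. Together with regularity at the orbifold point, they
leave $2g-2$ unknowns besides an additive constant, and the gap determines all
of them. The gap therefore completes the computation of the GW invariants of
$K_{\bbP^2}$ by direct integration \cite{HKR,Bri}.

\subsection{Local \texorpdfstring{$\bbP^2$}{P2}}\label{sec:intro-p2}

Let $N_{g,d}$ be the genus-$g$, degree-$d$ GW invariant of $K_{\bbP^2}$, and
put $\GW_g^{\LR}(Q)=\sum_{d>0}N_{g,d}Q^d$. With $\theta=y\de_y$, the
Picard--Fuchs equation
\begin{equation}\label{eq:PF}
\bigl[\theta^2+3y(3\theta+1)(3\theta+2)\bigr]\sC=0
\end{equation}
has, up to scale, one solution holomorphic at the large radius point $y=0$ and
one holomorphic at the conifold point $y=-1/27$. They are
\[
\sC^{\LR}={}_2F_1\bigl(\tfrac13,\tfrac23;1;-27y\bigr),\qquad
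\sC^{\CF}={}_2F_1\bigl(\tfrac13,\tfrac23;1;1+27y\bigr).
\]
The flat coordinates at the two points are given by
\begin{align*}
\theta\log Q&=\sC^{\LR}, & Q&=y-6y^2+\cdots,\\
\theta\, t_{\CF}&=-\sC^{\CF}, & t_{\CF}&=(1+27y)+\tfrac{11}{18}(1+27y)^2+\cdots.
\end{align*}
Set
\[
\sX=\frac1{1+27y},\qquad
\sF^\bullet=\theta\log\sC^\bullet+\frac{1-\sX}{3},\qquad \bullet\in\{\LR,\CF\}.
\]
By finite generation \cite{LP,CI}, in the form given in \cite{BFGW}, for each
$g\geq2$ there is a unique $P_g\in\bbQ[\sX^{\pm1}][\sF]$ with
$\GW_g^{\LR}(Q(y))=P_g(\sX,\sF^{\LR})$. The conifold potential is obtained by
changing the polarisation, that is, by evaluating the same polynomial on the
conifold propagator:
\begin{equation}\label{eq:defCF}
\GW_g^{\CF}\coloneqq P_g(\sX,\sF^{\CF}).
\end{equation}
In \cite[\S4.2]{Bri} it is defined through the topological recursion
normalised on the vanishing cycle. Proposition~\ref{prop:pol} shows that the
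two definitions agree up to an additive constant, so the following statement
covers both. We write $B_{2g}$ for the Bernoulli numbers.

\begin{thm*}[=\,Corollary~\ref{cor:gap}]
For every $g\geq2$, the difference
\[
\GW_g^{\CF}-\frac{3^{g-1}B_{2g}}{2g(2g-2)}\,t_{\CF}^{2-2g}
\]
is holomorphic at $t_{\CF}=0$.
\end{thm*}

\subsubsection{Strategy of the proof}

As in \cite{Bri}, the remodelling theorem \cite{BKMP,EO15,FLZ} turns the
problem into one about the free energy $F_g$ of the topological recursion on
the mirror curve. Near the conifold point, two of the three ramification
points lie on an annulus which pinches to a node. There are three steps.
\begin{itemize}
\item On the annulus, join the initial data $(\omega_{0,1},\omega_{0,2})$ by a
straight line to Gaussian data with the same periods. Since the periods agree,
the velocity of this line is exact on the whole annulus.
\item The derivative of $F_g$ along the line is a sum of residues of
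correlators against primitives of the velocity. These primitives are
single-valued, so the sum is an integral over circles far from the node.
\item On such circles the correlators are holomorphic in the modulus, because
the recursion itself is an integral over the same kind of circles.
\end{itemize}
The polar part of $F_g$ is thus constant along the line, and at the Gaussian
end it is classical.

\subsubsection{Motivation and relation to other work}

The idea that $\GW_g^{\CF}$ is a regular perturbation of the Gaussian free
energy underlies \cite{Bri}. There it is realised by a Coulomb gas. This
requires large $N$ asymptotics, the solution of two Riemann--Hilbert problems
in theta functions, and the behaviour of $F_g$ under the $x$--$y$ swap.
Chang, Guo, You and Zhang \cite{CGYZ} gave another proof, by master-space
localisation, which also covers the quintic.

The closest work is that of Fang, Chen, Chen and Zong \cite{FCCZ}, who prove
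the gap for the recursion on general toric mirror curves; see also
\cite{CCFZa}. They bound $(2-2g)F_g-t\de_tF_g$, where $t$ is the vanishing
period, using plumbing estimates and special geometry in the degenerating
family. The leading coefficient is then found by a scaling limit. In
\cite{CCFZb} the same authors expand $F_g$ in graphs around a rational curve,
using the variational formula of Lemma~\ref{lem:var}. They exclude the
subleading poles by comparing a selection rule, derived from the $x$--$y$
swap, with degree bounds derived from plumbing. The normal form of the node
and the period-matched Gaussian one-form used below both appear in
\cite{FCCZ}. Colliding ramification points are treated together there, in the
earlier proof of the gap for the Painlev\'e~I curve \cite{IILZ}, and in
\cite{BBCKS}. Interpolating to a Gaussian potential is a standard device in
random matrix theory, see e.g.\ \cite{BG}, and the treatment of polarisations
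in Section~\ref{sec:pol} follows the ideas of \cite{ABK,EMO}.

What I add is the observation that one can interpolate the initial data of the
recursion on a fixed curve, and that a single contour integral then finishes
the proof. There are no plumbing estimates, no scaling limit and no graph
expansion, and $F_g$ is never differentiated in the modulus. Apart from
standard facts on the recursion and on elliptic curves, the proof quotes only
the remodelling theorem and the value of the Gaussian free energy.

\subsubsection{Organisation of the paper}

Section~\ref{sec:TR} recalls the topological recursion.
Section~\ref{sec:nodal} proves the gap for a local model of a nodal
degeneration, and Section~\ref{sec:gap} applies this to the mirror of
$K_{\bbP^2}$. Appendix~\ref{sec:app} proves the known variational formula in
the form used here.

\section{Review of the topological recursion}\label{sec:TR}

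\subsection{The Eynard--Orantin recursion}

Let $\Sigma$ be a Riemann surface, possibly open and disconnected, with a
holomorphic involution $p\mapsto\bar p$ whose fixed locus $R$ is finite. We
write $\Res_{p\in R}$ for the sum of the residues at the points of $R$.
\emph{Initial data} on $\Sigma$ consist of
\begin{itemize}
\item a holomorphic one-form $\omega_{0,1}$, odd under the involution, with
double zeros on $R$ and no other zeros;
\item a symmetric bidifferential $\omega_{0,2}$, holomorphic off the diagonal,
and equal to $\rd\zeta_1\rd\zeta_2/(\zeta_1-\zeta_2)^2$ plus a holomorphic
term in any local coordinate $\zeta$.
\end{itemize}
The \emph{stable} correlators, those $\omega_{g,n}$ with $n\geq1$ and
$2g-2+n>0$, are defined by \cite{EO07}
\begin{align}
\omega_{g,n+1}(p_0,p_I)&=\Res_{p\in R}
\frac{\int_{\bar p}^{p}\omega_{0,2}(p_0,\cdot)}{4\,\omega_{0,1}(p)}\,
E_{g,n}(p;p_I),\label{eq:TR}\\
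E_{g,n}(p;p_I)&=\omega_{g-1,n+2}(p,\bar p,p_I)
+\sideset{}{'}\sum_{0\leq h\leq g,\ J\subseteq I}
\omega_{h,|J|+1}(p,p_J)\,\omega_{g-h,n-|J|+1}(\bar p,p_{I\setminus J}).\notag
\end{align}
Here $I=\{1,\dots,n\}$, the path of integration stays near the point of $R$,
the prime omits the terms containing $\omega_{0,1}$, and $\omega_{-1,n}=0$.
Stable correlators are symmetric and have poles only on $R$. Moreover
$\omega_{g,n}(p,\dots)+\omega_{g,n}(\bar p,\dots)$ is holomorphic in $p$, so
these poles have no residues. See \cite[\S4]{EO07}, and \cite{BEO,ABCO} for
open surfaces. The free energies are
\begin{equation}\label{eq:Fg}
F_g=\frac1{2-2g}\Res_{p\in R}\Phi(p)\,\omega_{g,1}(p),\qquad g\geq2,
\end{equation}
where $\Phi$ is a local primitive of $\omega_{0,1}$. Our signs are those of
\cite{IKT}.

The $F_g$ depend only on the germs of the data along $R$. It is no restriction
to take $\omega_{0,1}$ odd: the usual recursion kernel involves only its odd
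part, and the even part of $\Phi$ contributes nothing to \eqref{eq:Fg}.

\subsection{The Gaussian curve}

Let $m,\eps\in\bbC^\times$. The conic $v^2=u^2-\eps$ has the involution
$v\mapsto-v$ and the rational coordinate $\xi=u+v$. The \emph{Gaussian data}
on it are
\begin{equation}\label{eq:gauss}
\omega^{\rm G}_{0,1}=m\,v\,\rd u,\qquad
\omega^{\rm G}_{0,2}=\frac{\rd\xi_1\rd\xi_2}{(\xi_1-\xi_2)^2}
=\biggl[\Bigl(\frac{v_1+v_2}{u_1-u_2}\Bigr)^2-1\biggr]
\frac{\rd u_1\rd u_2}{4v_1v_2}.
\end{equation}

\begin{prop}[{\cite[\S4.5]{IKT}}]\label{prop:gauss}
For $g\geq2$, the free energy of \eqref{eq:gauss} is
$\frac{B_{2g}}{2g(2g-2)}(m\eps/2)^{2-2g}$.
\end{prop}

This is the form taken in the recursion by the Harer--Zagier formula
\cite{HZ}. It is stated in \cite{IKT} for the one-form $Y\rd X$ on
$Y^2=X^2/4-m\eps/2$; put $X=\sqrt{2m}\,u$ and $Y=\sqrt{2m}\,v/2$.

\subsection{Varying the initial data}

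\begin{lem}\label{lem:var}
Fix $\Sigma$ and its involution, and let the initial data depend
holomorphically on a parameter $\lambda$. Suppose that
$\de_\lambda\omega_{0,1}=\rd\phi$ and $\de_\lambda\omega_{0,2}=\rd_1\rd_2H$,
with $\phi$ holomorphic on $\Sigma$ and $H$ symmetric and holomorphic on
$\Sigma^2$. Then, for $g\geq2$,
\begin{equation}\label{eq:var}
\de_\lambda F_g=\Res_{q\in R}\phi(q)\,\omega_{g,1}(q)
+\frac12\Res_{q\in R}\Res_{q'\in R}H(q,q')
\Bigl[\omega_{g-1,2}(q,q')
+\sum_{h=1}^{g-1}\omega_{h,1}(q)\,\omega_{g-h,1}(q')\Bigr].
\end{equation}
\end{lem}

This is a local version of the variational formulas of
\cite[\S\S5--6]{EO07}. It can also be read off from the graph sum of
\cite{DOSS}, as in \cite[\S2.1]{CCFZb}. A direct proof is given in
Appendix~\ref{sec:app}.

\section{The nodal model}\label{sec:nodal}

\subsection{Nodal families}

Fix $r>0$. For small $\eps\in\bbC$, let
\[
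\Sigma_\eps=N_\eps\sqcup D,\qquad
N_\eps=\{(u,v)\mid v^2=u^2-\eps,\ |u|<r\},\qquad D=\{|\zeta|<r\},
\]
with the involution $v\mapsto-v$, $\zeta\mapsto-\zeta$. For $\eps\neq0$ the
surface $N_\eps$ is an annulus, and $R$ consists of the points
$u=\pm\sqrt\eps$ and $\zeta=0$. The first two collide at the node of $N_0$.

For $|\eps|^{1/2}<\rho<r$, let $\Sigma_\eps(\rho)$ be the part of
$\Sigma_\eps$ where $|u|<\rho$ or $|\zeta|<\rho$. It contains $R$, and its
oriented boundary consists of three circles. Let $\gamma$ be the one on which
$v=u\sqrt{1-\eps/u^2}$, with the principal square root. It generates
$H_1(N_\eps)$, and
\begin{equation}\label{eq:periods}
\frac1{2\pi\ri}\oint_\gamma\frac{\rd u}{v}=1,\qquad
\frac1{2\pi\ri}\oint_\gamma v\,\rd u=-\frac\eps2.
\end{equation}

Let $\Sigma_0^*$ be $\Sigma_0$ with the node and the point $\zeta=0$ removed.
Near a point of $\Sigma_0^*$, either $u$ or $\zeta$ is a coordinate on
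$\Sigma_\eps$ for all small $\eps$. We call a family of functions or
differentials on $\Sigma_\eps^n$, $\eps\neq0$, \emph{tame} if near every point
of $(\Sigma_0^*)^n$ it extends to $\eps=0$, jointly holomorphically in these
coordinates, in $\eps$, and in any auxiliary parameters present. The circles
of $\de\Sigma_\eps(\rho)$ are compact and do not move in these coordinates, so
the integral of a tame form over them is holomorphic at $\eps=0$.

\begin{defn}\label{def:nodal}
A \emph{nodal family} is a family of initial data on $\Sigma_\eps$, for small
$\eps\neq0$, such that:
\begin{enumerate}
\item $\omega_{0,1}=M(u,\eps)\,v\,\rd u$ on $N_\eps$ and
$\omega_{0,1}=L(\zeta^2,\eps)\,\zeta^2\rd\zeta$ on $D$, where $M$ and $L$ are
holomorphic and nowhere zero, including at $\eps=0$;
\item $\omega_{0,2}$ is tame off the diagonal;
\item $\oint_\gamma\omega_{0,2}(p,\cdot)=0$ for all $p$.
\end{enumerate}
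Its \emph{vanishing period} is $t=\frac1{2\pi\ri}\oint_\gamma\omega_{0,1}$.
\end{defn}

\subsection{Tameness of the correlators}

The kernel in \eqref{eq:TR} involves an integral across the pinching annulus.
The next lemma computes it without going near the node.

\begin{lem}\label{lem:prim}
Let $\alpha$ be a tame family of holomorphic one-forms on $\Sigma_\eps$ with
$\oint_\gamma\alpha=0$. Let $\cI\alpha$ be the primitive of $\alpha$ on
$\Sigma_\eps$ that vanishes at $\zeta=0$ and satisfies
$\oint_\gamma(\cI\alpha)\,\rd u/v=0$. Then $\cI\alpha$ is tame.
\end{lem}

\begin{proof}
A primitive exists because the period vanishes, and by \eqref{eq:periods} it
can be normalised in exactly one way. Let $\nu=\rd u/v$ on $N_\eps$, where it
is holomorphic, and $\nu=\rd\zeta/\zeta$ on $D$. By Cauchy's theorem, every
circle $C$ of every $\de\Sigma_\eps(\rho)$ satisfies
$\oint_C(\cI\alpha)\,\nu=0$ and $\oint_C\nu=\pm2\pi\ri$. Hence, for $p$ near
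$C$,
\[
\cI\alpha(p)=\pm\frac1{2\pi\ri}\oint_{q\in C}\Bigl(\int_q^p\alpha\Bigr)\nu(q),
\]
where the inner path stays near $C$. The right-hand side is holomorphic in $p$
and $\eps$, including at $\eps=0$. Every point of $\Sigma_0^*$ lies on such a
circle.
\end{proof}

\begin{lem}\label{lem:tame}
The stable correlators of a nodal family are tame.
\end{lem}

\begin{proof}
We prove this for $\omega_{g,n+1}$ by induction on $2g+n$. Let $(p_0,p_I)$
vary near a point of $(\Sigma_0^*)^{n+1}$, and choose $0<\rho<\rho'$ so that
all these points stay outside $\Sigma_\eps(\rho')$. On $\Sigma_\eps(\rho')$
the form $\omega_{0,2}(p_0,\cdot)$ is holomorphic. By (ii), (iii) and
Lemma~\ref{lem:prim}, with $p_0$ as a parameter, it has a tame primitive $G$
there. Near each point of $R$ the numerator in \eqref{eq:TR} equals
$G(p)-G(\bar p)$. So \eqref{eq:TR} is the sum of all the residues of a single
meromorphic one-form on $\Sigma_\eps(\rho')$, and
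\[
\omega_{g,n+1}(p_0,p_I)=\frac1{2\pi\ri}\int_{p\in\de\Sigma_\eps(\rho)}
\frac{G(p)-G(\bar p)}{4\,\omega_{0,1}(p)}\,E_{g,n}(p;p_I).
\]
By (i), $1/\omega_{0,1}$ is tame. On the contour, $p$ and $\bar p$ differ from
each other and from the $p_i$, so $E_{g,n}$ is tame there by (ii) and the
induction hypothesis. Hence the integral is tame.
\end{proof}

\subsection{The gap property}

\begin{thm}\label{thm:nodal}
For every nodal family and every $g\geq2$, the function
$F_g-\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}$ extends holomorphically to $\eps=0$.
\end{thm}

\begin{proof}
Put $m=-2t/\eps$, so that $m\,v\,\rd u$ has vanishing period $t$ by
\eqref{eq:periods}. Since $v=u-\eps/(u+v)$, we have
\[
m=\frac1{\pi\ri}\oint_\gamma\frac{M\,\rd u}{u+v}.
\]
Thus $m$ is holomorphic at $\eps=0$, with value $M(0,0)\neq0$. Shrinking $r$
and the range of $\eps$, we may assume that $|M-m|<|m|/2$.

Define $(\omega^0_{0,1},\omega^0_{0,2})$ to be the Gaussian data
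\eqref{eq:gauss} on $N_\eps$ and the given data on $D$, with
$\omega^0_{0,2}=0$ when its two arguments lie in different components. This is
a nodal family: the first expression for $\omega^{\rm G}_{0,2}$ gives (iii),
and the second gives (ii). Its recursion runs separately on the two
components. By Proposition~\ref{prop:gauss}, its free energy is therefore
\begin{equation}\label{eq:F0}
F_g^0=\frac{B_{2g}}{2g(2g-2)}\,t^{2-2g}+F_g^D,
\end{equation}
where $F_g^D$ is the contribution of $\zeta=0$ to \eqref{eq:Fg}. By
Lemma~\ref{lem:tame}, $F_g^D$ is the integral of a tame form over
$|\zeta|=\rho$, so it is holomorphic at $\eps=0$.

Now set
\[
\omega^\lambda_{0,n}=(1-\lambda)\,\omega^0_{0,n}+\lambda\,\omega_{0,n},
\qquad n=1,2,\quad|\lambda|<2.
\]
As $m+\lambda(M-m)$ has no zeros, this is a nodal family with auxiliary
parameter $\lambda$. Its stable correlators $\omega^\lambda_{g,n}$ are tame by
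Lemma~\ref{lem:tame}. The differences $\omega_{0,n}-\omega^0_{0,n}$ are
holomorphic on $\Sigma_\eps^n$, since the double poles cancel, and their
$\gamma$-periods vanish. They are also tame; on the diagonal this follows from
(ii) by Cauchy's integral formula. By Lemma~\ref{lem:prim}, applied in each
variable,
\[
\phi=\cI\,(\omega_{0,1}-\omega^0_{0,1}),\qquad
H=\cI_1\cI_2\,(\omega_{0,2}-\omega^0_{0,2})
\]
are tame holomorphic functions on all of $\Sigma_\eps$ and $\Sigma_\eps^2$.
The function $H$ is symmetric because $\cI_1$ and $\cI_2$ commute. With
$\Gamma=\de\Sigma_\eps(r/2)$, Lemma~\ref{lem:var} and the residue theorem give
\[
F_g-F_g^0=\int_0^1\rd\lambda\,\biggl[
\frac1{2\pi\ri}\int_\Gamma\phi\,\omega^\lambda_{g,1}
+\frac1{2(2\pi\ri)^2}\int_{\Gamma\times\Gamma}H\Bigl(\omega^\lambda_{g-1,2}
+\sum_{h=1}^{g-1}\omega^\lambda_{h,1}\boxtimes\omega^\lambda_{g-h,1}\Bigr)
\biggr].
\]
Every factor on the right is tame, so $F_g-F_g^0$ is holomorphic at $\eps=0$.
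Together with \eqref{eq:F0}, this proves the theorem.
\end{proof}

\section{The Conifold Gap}\label{sec:gap}

\subsection{Higher genus local mirror symmetry}

Put $y=-\psi^{-3}$, so that $\psi=3$ lies over the conifold point. Under
$z_1=-z/(\psi x)$ and $z_2=-1/(\psi x)$, the mirror curve
$1+z_1+z_2+y/(z_1z_2)=0$ of $K_{\bbP^2}$ becomes $z^2+z+x^3=\psi xz$. With
$w=2z+1-\psi x$, its compactification is the cubic
\[
\cZ_\psi:\qquad w^2=\sigma(x)\coloneqq(1-\psi x)^2-4x^3,
\]
which is smooth for $\psi^3\neq27$. The recursion is run with the one-form
$\log z\,\rd\log x$ and the involution $w\mapsto-w$, near the set $R$ of zeros
of $\rd\log x$. These are the three points where $w=0$. Near them the odd part
of the one-form is
\begin{equation}\label{eq:om01}
\omega_{0,1}=\artanh\Bigl(\frac{w}{\psi x-1}\Bigr)\frac{\rd x}{x}
=\frac{w\,\rd x}{x(\psi x-1)}\sum_{k\geq0}
\frac{\sigma(x)^k}{(2k+1)(\psi x-1)^{2k}}.
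\end{equation}
At fixed $x$ one has $\de_\psi\omega_{0,1}=\eta$, where $\eta=\rd x/w$. It is
classical that the periods of $\psi\eta$ solve \eqref{eq:PF}, see
\cite{CKYZ,ABK}. The large radius cycle $\alpha_{\LR}$ is the one whose period
is a multiple of $\sC^{\LR}$.

Take the point at infinity as the origin of the group law on $\cZ_\psi$. Up to
an additive constant, $-x$ is the Weierstrass $\wp$-function of $\int\eta$.
The possible choices of $\omega_{0,2}$ on $\cZ_\psi$ are therefore, for
$s\in\bbC$,
\begin{equation}\label{eq:om02}
\omega^{[s]}_{0,2}=\bigl(s-x(p_1-p_2)\bigr)\,\eta(p_1)\eta(p_2)
=\biggl[\frac14\Bigl(\frac{w_1+w_2}{x_1-x_2}\Bigr)^2
+x_1+x_2-\frac{\psi^2}4+s\biggr]\frac{\rd x_1\rd x_2}{w_1w_2},
\end{equation}
where the second equality is the addition law. As $\eta$ is translation
invariant, $\omega^{[s]}_{0,2}$ has zero period on a non-trivial cycle
$\alpha$ exactly when $s$ equals
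\[
s_\alpha\coloneqq\oint_\alpha x\eta\Big/\oint_\alpha\eta.
\]

Let $F_g(\psi,s)$ be the free energy of \eqref{eq:om01}--\eqref{eq:om02}. By
\eqref{eq:TR}--\eqref{eq:Fg}, it is a polynomial in finitely many coefficients
of the expansions of the data in $w$ along $R$, and in the inverses of the
leading coefficients of $\omega_{0,1}$. It is thus polynomial in $s$, and
rational in $\psi$ and the roots of $\sigma$. Being symmetric in the roots, it
lies in $\bbC(\psi)[s]$.

\begin{thm}[Remodelling, \cite{EO15,FLZ}]\label{thm:bkmp}
For each $g\geq2$ there is a constant $c_g$ such that, for small $y\neq0$,
\[
\GW_g^{\LR}(Q(y))=(-1)^{g-1}F_g(\psi,s_{\alpha_{\LR}})+c_g.
\]
\end{thm}

The constant accounts for the degree zero maps.\footnote{The theorem is
usually stated for $\log z\,\rd\log(xz^f)$ with a generic integer framing $f$.
The case $f=0$, which is also the one used in \cite{Bri}, follows. By the
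argument above, the framed free energy lies in $\bbC(f,\psi)[s]$. It has no
pole along $f=0$, since there the three zeros of $\rd\log(xz^f)$ remain simple
and $\rd\log z$ is finite and non-zero at them. The $\psi$-derivative of the
identity is rational in $f$ and holds for infinitely many $f$, so it holds at
$f=0$.}

\subsection{Proof of the Conifold Gap}

\subsubsection{Comparison with the nodal model}

At $\psi=3$ we have $\sigma=-(4x-1)(x-1)^2$. For $\psi$ near $3$ we can
therefore factor
\[
\sigma=-4(x-e)\bigl((x-c)^2-\eps\bigr),
\]
with $e,c,\eps$ holomorphic in $\psi$ and equal to $\frac14,1,0$ at $\psi=3$.
Differentiating in $\psi$ at $(x,\psi)=(1,3)$ gives $\eps'(3)=4/3$. So $\eps$
is a local coordinate at $\psi=3$, as are $1+27y$ and $t_{\CF}$. Put
\[
u=x-c,\quad v=\frac{w}{2\ri\sqrt{x-e}}\quad\text{near }x=1,
\qquad\qquad\zeta=\sqrt{x-e}\quad\text{near }x=\tfrac14.
\]
For small $r$, this identifies $\Sigma_\eps$ with a neighbourhood of $R$ in
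$\cZ_\psi$, and $\gamma$ with the vanishing cycle. The functions $x,w$ and the
form $\eta$ are tame. The $\gamma$-periods of $\eta$ and $x\eta$ are therefore
holomorphic at $\psi=3$, where
\begin{equation}\label{eq:eta3}
\frac1{2\pi\ri}\oint_\gamma\eta\,\Big|_{\psi=3}
=\Res_{x=1}\frac{\rd x}{\ri(x-1)\sqrt{4x-1}}=\frac1{\ri\sqrt3}.
\end{equation}
In particular $s_\gamma$ is holomorphic at $\psi=3$.

\begin{prop}\label{prop:mirror}
The data \eqref{eq:om01}--\eqref{eq:om02} with $s=s_\gamma$ form a nodal
family, whose vanishing period is $t=t_{\CF}/(\ri\sqrt3)$.
\end{prop}

\begin{proof}
Condition (i) of Definition~\ref{def:nodal} follows from \eqref{eq:om01} for
small $r$, because $x(3x-1)\neq0$ at $x=1$ and $x=\frac14$. Condition (iii) is
the definition of $s_\gamma$. Condition (ii) follows from \eqref{eq:om02}: off
the diagonal either $x_1\neq x_2$ or $w_1\neq w_2$, and in the second case we
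use
\[
\frac{w_1+w_2}{x_1-x_2}
=\frac{\sigma(x_1)-\sigma(x_2)}{x_1-x_2}\cdot\frac1{w_1-w_2}.
\]
Finally, $-3\theta t=\psi\de_\psi t=\frac1{2\pi\ri}\oint_\gamma\psi\eta$ is a
solution of \eqref{eq:PF} holomorphic at the conifold point. By
\eqref{eq:eta3} it equals $3\sC^{\CF}/(\ri\sqrt3)$. Hence
$\theta t=\theta t_{\CF}/(\ri\sqrt3)$, and both $t$ and $t_{\CF}$ vanish at
$\psi=3$.
\end{proof}

\subsubsection{Comparison of polarisations}\label{sec:pol}

\begin{prop}\label{prop:pol}
For $g\geq2$ we have $\GW_g^{\CF}=(-1)^{g-1}F_g(\psi,s_\gamma)+c_g$.
\end{prop}

\begin{proof}
Direct differentiation shows that
\[
\bigl(\psi^2-9x+(\psi^3-27)\,\de_\psi\bigr)\frac1w
=\de_x\,\frac{5\psi^2x-36x^2-3\psi}{2w}.
\]
Integrate this over a cycle $\alpha$, and write $\Pi=\oint_\alpha\eta$. Using
$\theta=-\frac13\psi\de_\psi$ and $\sX=\psi^3/(\psi^3-27)$, we get
\[
s_\alpha=\frac{\psi^2+(\psi^3-27)\,\de_\psi\log\Pi}9
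=-\frac{\psi^2}{3\sX}\Bigl(\theta\log(\psi\Pi)+\frac{1-\sX}3\Bigr).
\]
The last bracket is $\sF^{\LR}$ for $\alpha=\alpha_{\LR}$, and $\sF^{\CF}$ for
$\alpha=\gamma$. So Theorem~\ref{thm:bkmp} says that
\begin{equation}\label{eq:poly}
P_g(\sX,\sF)=(-1)^{g-1}F_g\Bigl(\psi,-\frac{\psi^2\sF}{3\sX}\Bigr)+c_g
\end{equation}
holds at $\sF=\sF^{\LR}$. Both sides lie in $\bbC(\psi)[\sF]$.

The function $\sF^{\LR}$ is transcendental over $\bbC(\psi)$. Indeed, with
$\delta=1+27y$, the hypergeometric function $\sC^{\LR}$ has the form
$a(\delta)\log\delta+b(\delta)$, with $a,b$ holomorphic at $0$ and
$a(0)\neq0$. Thus $\theta\log\sC^{\LR}\sim-1/(\delta\log\delta)$ as
$\delta\to0^+$, which no algebraic function can satisfy. Therefore
\eqref{eq:poly} holds identically in $\sF$, and we may set $\sF=\sF^{\CF}$.
\end{proof}

\begin{cor}\label{cor:gap}
For every $g\geq2$, the function
$\GW_g^{\CF}-\frac{3^{g-1}B_{2g}}{2g(2g-2)}\,t_{\CF}^{2-2g}$ is holomorphic at
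$t_{\CF}=0$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:nodal} to the family of Proposition~\ref{prop:mirror},
for which $t^{2-2g}=(-3)^{g-1}t_{\CF}^{2-2g}$, and use
Proposition~\ref{prop:pol}.
\end{proof}

\begin{rmk}
The signs and normalisations can be checked in genus two, where \cite{LP,BFGW}
\[
P_2=\frac{5\sF^3}{8\sX}+\frac{\sF^2}8+\frac{\sX\sF}{96}+\frac{\sX^2+\sX-2}{4320}.
\]
Substituting $\sX=1/\delta$ and $\sF^{\CF}=-\frac1{3\delta}+\frac19+\cO(\delta)$
gives $-\frac1{80}\delta^{-2}+\frac{11}{720}\delta^{-1}+\cO(1)$. This equals
$-\frac1{80}t_{\CF}^{-2}+\cO(1)$, and $3B_4/8=-\frac1{80}$.
\end{rmk}

\appendix

\section{Proof of Lemma~\ref{lem:var}}\label{sec:app}

The statement is local, so we shrink $\Sigma$ to a union of small invariant
discs around the points of $R$. We write $\oint_q$ for
$\frac1{2\pi\ri}\int_{q\in\de\Sigma}$, with the arguments $p,p_i$ in the
interior, and a dot for $\de_\lambda$.

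\subsection*{Loop equations}

For a meromorphic one-form $\alpha$ without residues on $R$, let
\[
\cP\alpha(p)=\Res_{q\in R}\alpha(q)\int^q\omega_{0,2}(p,\cdot).
\]
This form depends only on the polar parts of $\alpha$ along $R$, and has the
same polar parts. Since $E_{g,n}/(2\omega_{0,1})$ is odd, \eqref{eq:TR} reads
$\omega_{g,n+1}=\cP\bigl(E_{g,n}/(2\omega_{0,1})\bigr)$. Hence $\cP$ fixes the
stable correlators, and
\[
E_{g,n}(p;p_I)+\omega_{0,1}(p)
\bigl[\omega_{g,n+1}(\bar p,p_I)-\omega_{g,n+1}(p,p_I)\bigr]
\]
vanishes to second order at $p\in R$. The same is clear for $g=0$ and
$n\leq1$, where $E_{g,n}=0$.

Put $\omega(p_1,\dots,p_n)=\sum_g\hbar^{2g-2+n}\omega_{g,n}$. On formal
polynomials in these symbols, let $\delta_q$ be the derivation that adds the
argument $q$ to a symbol, and let $\delta_I=\prod_{i\in I}\delta_{p_i}$. With
$\cQ(p,p')=\omega(p,p')+\omega(p)\omega(p')$, we have shown that
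\begin{equation}\label{eq:QLE}
\delta_I\cQ(p,\bar p)\ \text{ vanishes to second order at }p\in R,
\text{ for every }I.
\end{equation}

\subsection*{Variation of the correlators}

We claim that, for $I\neq\emptyset$,
\begin{equation}\label{eq:V}
\dot\omega(p_I)=V(p_I)\coloneqq\hbar^{-1}\oint_q\phi(q)\,\delta_I\omega(q)
+\frac12\oint_q\oint_{q'}H(q,q')\,\delta_I\cQ(q,q').
\end{equation}
Let $V_{g,n}$ be the coefficient of $\hbar^{2g-2+n}$ in $V(p_1,\dots,p_n)$,
and let $\Delta_{g,n}=\dot\omega_{g,n}-V_{g,n}$. By Cauchy's formula, the
terms of $V$ containing $\omega_{0,1}$ vanish, and
$\oint_qf(q)\,\omega_{0,2}(q,p)=\rd f(p)$ for holomorphic $f$. So
$\Delta_{0,1}=0$ and $\Delta_{0,2}=-\oint_q\phi\,\omega_{0,3}$. The latter
also vanishes: by \eqref{eq:TR}, $\omega_{0,3}$ has at most double poles, they
have no residues, and $\rd\phi$ vanishes on $R$.

Now let $(g,n)$ be stable, and suppose that $\Delta_{h,k}=0$ whenever
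$2h+k<2g+n$. Write $\Delta(p)=\Delta_{g,n}(p,p_I)$, with $|I|=n-1$.
Differentiating $\omega_{g,n}=\cP\omega_{g,n}$ gives
\[
\dot\omega_{g,n}(p,p_I)=\cP\dot\omega_{g,n}(p,p_I)
+\oint_{q'}\rd_pH(p,q')\,\omega_{g,n}(q',p_I).
\]
The last term is holomorphic in $p$, and it is the sum of the terms of
$V_{g,n}(p,p_I)$ in which $p$ is an argument of $\omega_{0,2}$. In all other
terms $p$ is an argument of a stable correlator. It follows that
\begin{equation}\label{eq:Delta}
\Delta=\cP\Delta,\qquad\Delta(p)+\Delta(\bar p)\ \text{ is holomorphic along }R.
\end{equation}

Next, let $\cL_{p,p'}=\delta_p\delta_{p'}+\omega(p)\delta_{p'}+\omega(p')\delta_p$.
Then
\[
\cL_{p,p'}\,\omega(q)=\delta_q\cQ(p,p'),\qquad
\cL_{p,p'}\,\cQ(q,q')=\cL_{q,q'}\,\cQ(p,p').
\]
In the second identity, both sides are the sum of the products of $\omega$
over the blocks of the eleven partitions of $\{p,p',q,q'\}$ that do not refine
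$\{p,p'\}\sqcup\{q,q'\}$. Apply $\delta_I$ to the two identities, set
$p'=\bar p$, integrate them against $\hbar^{-1}\phi$ and $H/2$ respectively,
and add. By \eqref{eq:QLE}, the right-hand side vanishes to second order at
$p\in R$. The left-hand side is
\[
V(p,\bar p,p_I)+\sum_{J\subseteq I}
\bigl[V(p,p_J)\,\omega(\bar p,p_{I\setminus J})
+\omega(p,p_J)\,V(\bar p,p_{I\setminus J})\bigr].
\]
The same expression with $\dot\omega$ in place of $V$ is the
$\lambda$-derivative of $\delta_I\cQ(p,\bar p)$, so it also vanishes to second
order. Subtract the two and take the coefficient of $\hbar^{2g-3+n}$. By the
induction hypothesis, what remains is
$\omega_{0,1}(p)\,[\Delta(\bar p)-\Delta(p)]$. Thus $\Delta(\bar p)-\Delta(p)$
is holomorphic along $R$. By \eqref{eq:Delta} so is $\Delta$, and then
$\Delta=\cP\Delta=0$. This proves \eqref{eq:V}.

\subsection*{Variation of the free energy}

Multiplying $\omega_{0,1}$ by $\lambda$ multiplies $\omega_{h,n}$ by
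$\lambda^{2-2h-n}$. So the case $\phi=\Phi$, $H=0$ of \eqref{eq:V} is the
dilaton equation
\begin{equation}\label{eq:dilaton}
\Res_{p\in R}\Phi(p)\,\omega_{h,n+1}(p,p_I)=(2-2h-n)\,\omega_{h,n}(p_I),
\qquad(h,n)\text{ stable}.
\end{equation}
For the given variation, \eqref{eq:Fg} yields
$(2-2g)\dot F_g=\Res\phi\,\omega_{g,1}+\Res\Phi\,\dot\omega_{g,1}$. By
\eqref{eq:V}, up to a form holomorphic in $p$,
\[
\dot\omega_{g,1}(p)=\oint_q\phi(q)\,\omega_{g,2}(q,p)
+\frac12\oint_q\oint_{q'}H(q,q')\Bigl[\omega_{g-1,3}(q,q',p)
+2\sum_{h=1}^{g-1}\omega_{h,2}(q,p)\,\omega_{g-h,1}(q')\Bigr].
\]
Substitute this and use \eqref{eq:dilaton}. The $\phi$-term of \eqref{eq:var}
appears with coefficient $1+(1-2g)$, and the $\omega_{g-1,2}$-term with
coefficient $2-2(g-1)-2$. By the symmetry of $H$, the $h$-th product appears
with coefficient $(1-2h)+(1-2(g-h))$. All three equal $2-2g$, which proves
\eqref{eq:var}.\qed

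\end{document}
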